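\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\ls}{\lesssim}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A Short Proof of Random Field Induced Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawford proved that the classical $XY$ model on $\Z^3$, placed in a weak
random field along the $Y$ axis, magnetizes along the $X$ axis at low
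temperature. We give a short, self-contained proof of this theorem. It uses
one block scale and one explicit deformation of the spins, and it applies in
every dimension $d\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

A random field which acts along a single axis can cause a system of
continuous spins to order in the perpendicular direction. This effect is
known as random field induced order. We begin with the model. Attach to each
$x\in\Z^d$ a spin $\sigma_x\in\mathbb S^1\subset\R^2$ and a standard
Gaussian variable $\alpha_x(\omega)$, the $\alpha_x$ being independent. Let
$e_1,e_2$ be the coordinate vectors of $\R^2$. Given a finite
$\Lambda\subset\Z^d$, freeze $\sigma_x=e_1$ for $x\notin\Lambda$ and put
\begin{equation}\label{E:Ham}
\HH_\Lambda(\sigma)=\frac12\sum_{\langle xy\rangle\cap\Lambda\neq\varnothing}
|\sigma_x-\sigma_y|^2-\epsilon\sum_{x\in\Lambda}\alpha_x\,e_2\cdot\sigma_x ,
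\end{equation}
where $\langle xy\rangle$ denotes a nearest neighbor edge. The Gibbs measure
$\mu_\Lambda$ is proportional to
$e^{-\beta\HH_\Lambda(\sigma)}\prod_{x\in\Lambda}d\nu(\sigma_x)$, with $\nu$
uniform on the circle. We write $\langle\cdot\rangle_\Lambda$ for its
expectation.

Three neighboring problems put the question in context.
\begin{itemize}
\item \textbf{No field.} For $\epsilon=0$ and $d\geq3$ there is order at low
temperature \cite{FSS}. The proof uses reflection positivity, which a random
field destroys.
\item \textbf{An isotropic field.} If the law of the field is rotation
invariant, there is no magnetization for $d\leq4$ \cite{AW}.
\item \textbf{Ising spins.} If the spins are confined to $\pm e_2$, order
survives a weak field for $d\geq3$ \cite{BK}. Ding and Zhuang \cite{DZ} found
a short proof of this, in which spins and field are flipped together. The
obstacle in \eqref{E:Ham} is different. The symmetry exchanging $\pm e_1$ is
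exact, but no single term of the Hamiltonian favors these two directions.
\end{itemize}

For the model \eqref{E:Ham}, Crawford established order first for Kac
interactions \cite{C1} and then for nearest neighbor interactions on $\Z^3$
\cite{C2}. Crawford and Ruszel \cite{CR} adapted the method to $\Z^2$, and
remark that they have no proof for $d\geq4$. We refer to these papers for the
physics literature. As far as we know, \cite{C2} contains the only previous
proof in three dimensions. It works with two block scales and a nonlinear
change of variables. At the boundary of each contour it modifies the spins
four times, which requires the exclusion of defects and heat kernel estimates
for a nonlinear variational problem. The argument below needs none of this.

\subsection{Main Result}
For $L\in\mathbb N$ let $Q_L(z)=z+\{0,\dots,L-1\}^d$. The cubes $Q_L(z)$
with $z\in L\Z^d$ are called \emph{blocks}, and a union of blocks is called
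\emph{$L$-measurable}. For any $z\in\Z^d$ let
\[
M_z=L^{-d}\sum_{x\in Q_L(z)}\sigma_x .
\]

\begin{theorem}\label{T:Main}
Let $d\geq3$. There are $\epsilon_0,C>0$, depending only on $d$, with the
following property. Let $0<\epsilon<\epsilon_0$ and let $L$ be an integer with
$\epsilon^{-1}\leq L\leq\epsilon^{-101/100}$. Then there is an $L$-measurable
set $\D_\omega\subset\Z^d$, determined by $\alpha(\omega)$, $\epsilon$ and
$L$, such that:
\begin{enumerate}
\item If $\Lambda_1\subset\Lambda_2\subset\cdots$ are finite $L$-measurable
sets with $|\Lambda_N|\to\infty$, then for almost every $\omega$ there is
$N_0(\omega)$ such that
\[
|\D_\omega\cap\Lambda_N|\leq\exp(-\epsilon^{-1/40})\,|\Lambda_N|
\qquad\text{for all }N\geq N_0(\omega).
\]
\item For every $\omega$, every $\beta>0$, every finite $L$-measurable
$\Lambda$ and every $z$ with $Q_L(z)\cap\D_\omega=\varnothing$,
\[
\big\langle|M_z-e_1|^2\big\rangle_\Lambda
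\leq C\Big(\epsilon^{1/200}+\frac{L^2}{\beta}\Big).
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{C2} (Theorem 1.1 there). In that
theorem $d=3$, the scale $L$ is a power of two of order
$\epsilon^{-1}|\log\epsilon|^4$, and $\Lambda_N$ increases to $\Z^3$ in the
van Hove sense. Such an $L$ is admissible for small $\epsilon$, and (1) is
stronger than the density bound $Ce^{-c|\log\epsilon|^2}$ asserted there.
Given $\xi\in(0,1)$, suppose that $C\epsilon^{1/200}\leq\xi^2/2$ and
\[
\beta>\beta_0(\epsilon,\xi):=2C\xi^{-2}L^2 .
\]
Then (2) and Jensen's inequality give
$|\langle M_z\rangle_{\Lambda_N}-e_1|\leq\xi$ whenever
$Q_L(z)\cap\D_\omega=\varnothing$. This is the remaining assertion.

\medskip\noindent\textbf{Extensions.}
The case $d\geq4$ comes at no extra cost. The choice
$L=\lceil\epsilon^{-1}\rceil$ gives order as soon as $\beta$ exceeds a
constant times $\epsilon^{-2}$, with no logarithmic factor. We do not treat
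$d=2$.

\subsection{The Idea of the Proof and an Outline}
Suppose that $\epsilon\alpha=-\Delta h$ for a small function $h$. Completing
the square turns the Hamiltonian, up to a constant, into
\[
\tfrac12\sum|\nabla w|^2,\qquad w=\sigma-he_2 .
\]
The configurations $(\pm\cos h,\sin h)$ make this energy negligible. They are
essentially the only ones which do. Indeed $\nabla\sigma$ is tangent to the
circle, so it can cancel the vertical vector $(\nabla h)e_2$ only when
$\sigma$ is horizontal. Quantitatively,
$|\nabla w|\gtrsim|\nabla h|\,|\sigma\cdot e_2|$ up to a second order error,
and $|\nabla h|$ is of order $\epsilon$. Thus the energy is a sum of
nonnegative local terms, and it contains a double well.

To show that a region of large energy is unlikely, we fold its spins onto the
right half of the circle and then contract their angles towards $h$, turning
the contraction off across one layer of blocks. The fold disagrees with the
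spins outside the region, but nothing has to be repaired. Once those spins
are integrated out, folding can only increase the weight, by the expansion
behind Griffiths' first inequality. The contraction removes most of the
energy in the region, at the price of a constant times the energy in the
layer. Finally we enlarge the region until the layer holds only a small
fraction of the energy.

Several ingredients are borrowed. From \cite{C2} we take the massive
approximation of $h$, the completion of the square (Proposition 8.1 there),
the use of folds and cutoffs of angles (Section 6 there), and the definition
and second moment analysis of an exceptional set through dirty contours.
Peierls arguments which both reflect and deform continuous spins go back to
Bortz and Griffiths \cite{BG}; see also \cite{vBS}. The positivity argument
is that of \cite{Gr,Gi}. Expressing an excess energy as a Dirichlet form was
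suggested by the Hardy decomposition in \cite{INSZ}. Our Peierls estimate is
a thermal form of Caccioppoli's inequality, and the enlargement step is a
relative of hole filling \cite{Wi}. No result of \cite{C1,C2,CR} is used.

Section \ref{S:Prelims} fixes notation, and Section \ref{S:Contours} defines
contours and the set $\D_\omega$. In Section \ref{S:Peierls} we state the
Peierls estimate and deduce the theorem. The estimate is proved in Section
\ref{S:Surgery}. The deterministic lemmas are proved in Section
\ref{S:Energy}, and part (1) of the theorem in Section \ref{S:Random}.

\section{Preliminaries}\label{S:Prelims}

We write $\sigma_x=(v_x,u_x)$, so that $u_x$ is the component along the
field. For an oriented edge $e=\langle xy\rangle$ let $\nabla_ef=f_y-f_x$.
A sum over $e\subset U$ counts once each edge with both ends in $U$. For a
block $Q$ the Neumann Laplacian is
$\Delta_Qf_x=\sum_{y\in Q,\,y\sim x}(f_y-f_x)$.

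We identify the blocks with the points of $\Z^d$ and measure distances
between them in the $\ell^\infty$ metric. A set of blocks is
\emph{$*$-connected} if it is connected by steps of length one in this
metric. For a finite set $A$ of blocks, $|A|$ is the number of blocks in $A$,
$A^+$ is the set of blocks within distance one of $A$, and
$\partial A=A^+\setminus A$.

We use three standard facts.
\begin{itemize}
\item[(F1)] The Neumann Laplacian of a path with $n$ vertices is diagonalized
by cosines. The eigenvalues of $-\Delta$ are
$4\sin^2(\pi k/2n)\geq4k^2/n^2$, $0\leq k<n$, and the normalized
eigenfunctions are bounded by $\sqrt{2/n}$. Taking products gives the
Poincar\'e inequality: if $R$ is a box with sides at most $2L$ and $a$ is the
mean of $f$ on $R$, then
$\sum_{x\in R}|f_x-a|^2\leq L^2\sum_{e\subset R}|\nabla_ef|^2$.
\item[(F2)] Let $\mathcal C\subset\Z^d$ be finite and nearest neighbor
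connected. Its exterior boundary consists of the nearest neighbors of
$\mathcal C$ from which an infinite self-avoiding nearest neighbor path
disjoint from $\mathcal C$ starts. This set is $*$-connected \cite{DP,Ti}.
\item[(F3)] If $X$ is a $b$-Lipschitz function of a standard Gaussian vector
and $0$ is a median of $X$, then $\bP(X>s)\leq e^{-s^2/2b^2}$ for $s>0$
\cite{Bo}.
\end{itemize}

\noindent\textbf{Conventions.}
All constants depend only on $d$. We write $f\ls g$ if $f\leq Cg$ for such a
constant $C$, and we always take $\epsilon$ small in terms of $d$. Set
\[
m=\epsilon^{7/5},\qquad t=\epsilon^{5/8},\qquad\rho=\epsilon^{1/200}.
\]
These are a mass, a truncation level and an error size. Outside Section
\ref{S:Random} we need only the relations
\begin{equation}\label{E:Par}
L^{-1}\leq\epsilon\leq t\leq\tfrac14,\qquad m\leq t,\qquad
mt\leq\tfrac\epsilon2,\qquad Lt^2\leq\rho,\qquad L^2mt\leq\rho .
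\end{equation}

\section{Coarse-Graining, Disorder and Contours}\label{S:Contours}

\subsection{Disorder}
In each block $Q$ separately, define
\begin{equation}\label{E:g}
g=\epsilon(-\Delta_Q+m)^{-1}\alpha,\qquad h=\max\{-t,\min\{g,t\}\}.
\end{equation}
Call $Q$ \emph{regular} if $|g|\leq t$ throughout $Q$ and $|\alpha_x|\geq1$
for at least a quarter of the sites of $Q$. The numbers
\[
D_Q=\mathbf 1\{Q\text{ is not regular}\}+L^{2-d}\sum_{x\in Q}(g_x-h_x)^2
\]
are i.i.d., and they vanish on regular blocks. Put $D(A)=\sum_{Q\in A}D_Q$.

\begin{definition}
A \emph{contour at the block $Q$} is a finite, nonempty, $*$-connected set
$A$ of blocks with $\dist(Q,A)\leq|A|$. It is \emph{clean} if
$D(A)\leq\rho|A|$ and \emph{dirty} otherwise. The set $\D_\omega$ is the
union of all blocks at which there is a dirty contour.
\end{definition}

If $A$ is a contour at $Q$, then so is $A^+$. There are at most $C_0^n$
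contours at $Q$ with $n$ blocks, where $C_0=27^d$. To see this, specify one
block within distance $n$ of $Q$ and a walk of $2(n-1)$ steps from it around
a spanning tree.

\begin{proposition}\label{P:Sparse}
The set $\D_\omega$ satisfies part (1) of Theorem \ref{T:Main}.
\end{proposition}

The proof is in Section \ref{S:Random}. Until then $\omega$, $\beta$ and a
finite $L$-measurable set $\Lambda$ are fixed, and we replace $\alpha$, $g$
and $h$ by $0$ outside $\Lambda$. We do not redefine $D_Q$ or $\D_\omega$.
The Gibbs measure is unchanged, and in every block we still have
\eqref{E:g} and $L^{2-d}\sum_Q(g-h)^2\leq D_Q$.

\subsection{Spins}
Given $\sigma$, define
\[
w_x=\sigma_x-h_xe_2,\qquad
W_Q=L^{2-d}\sum_{x\in Q}\sum_{y\sim x}|w_y-w_x|^2,\qquad
W(A)=\sum_{Q\in A}W_Q .
\]
Since $w=e_1$ outside $\Lambda$, only finitely many $W_Q$ are nonzero. Let
$s_Q\in\{\pm1\}$ be the sign which minimizes
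$\sum_{x\in Q}|\sigma_x-s_Qe_1|^2$, with $s_Q=1$ in case of a tie. The next
lemma, proved in Section \ref{S:Energy}, expresses the double well.

\begin{lemma}\label{L:Well}
There is a constant $\delta_0>0$ such that, for every $\sigma$:
\begin{enumerate}
\item Every block satisfies
$L^{-d}\sum_{x\in Q}|\sigma_x-s_Qe_1|^2\ls W_Q+D_Q+\rho$.
\item If $Q$ and $Q'$ share a face, and both $W_Q+D_Q$ and $W_{Q'}+D_{Q'}$
are at most $\delta_0$, then $s_Q=s_{Q'}$.
\end{enumerate}
\end{lemma}

Given $\delta\in(0,\delta_0]$, call $Q$ \emph{good} if $W_Q+D_Q\leq\delta$
and \emph{bad} otherwise.

\begin{lemma}\label{L:Contour}
If $Q$ is bad or $s_Q=-1$, there is a contour at $Q$ made of bad blocks.
\end{lemma}

\begin{proof}
If $Q$ is bad, take $\{Q\}$. Otherwise let $\mathcal C$ be the set of good
blocks which can be reached from $Q$ by crossing faces between good blocks.
By Lemma \ref{L:Well}(2) they all have sign $-1$. Hence they lie in
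$\Lambda$, and $\mathcal C$ is finite. Its exterior boundary $\Gamma$
consists of bad blocks and is $*$-connected by (F2). The set $\Gamma$ meets
both half-lines from $Q$ parallel to the first axis, just after their last
visits to $\mathcal C$. Therefore $|\Gamma|\geq\dist(Q,\Gamma)$.
\end{proof}

\section{The Peierls Estimate and the Proof of Theorem \ref{T:Main}}
\label{S:Peierls}

\begin{lemma}[Peierls Estimate]\label{L:Peierls}
There is a constant $C_1\geq1$ such that, for every finite nonempty set $A$
of blocks, the function
\[
F_A(\sigma)=\tfrac1{16}W(A)-C_1\big[W(\partial A)+D(A^+)+\rho|A^+|\big]
\]
satisfies
\[
\big\langle\exp(\beta L^{d-2}F_A)\big\rangle_\Lambda\leq\exp(C_1L^d|A^+|).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Part (1) is Proposition \ref{P:Sparse}. For part (2), define the constants
\[
\kappa=\frac1{32C_1},\qquad
c_1=\inf_{k\geq0}\frac{(1+\kappa)^k}{2(2k+3)^d}\in(0,1),\qquad
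K=\frac{128C_1}{c_1},
\]
and put $\delta=K(\rho+L^2/\beta)$. If $Q_L(z)$ avoids $\D_\omega$, it is
covered by at most $2^d$ blocks which avoid $\D_\omega$. By Jensen's
inequality it is therefore enough to show that each such block $Q$ satisfies
\begin{equation}\label{E:Goal}
\Big\langle L^{-d}\sum_{x\in Q}|\sigma_x-e_1|^2\Big\rangle_\Lambda\ls\delta .
\end{equation}
The left side is at most $4$, so we may assume $\delta\leq\delta_0$. Note that
every contour at $Q$ is clean.

Let $\mathcal B$ be the event that $Q$ is bad or $s_Q=-1$. For
$\sigma\in\mathcal B$, Lemma \ref{L:Contour} provides a contour $\Gamma$ at
$Q$ made of bad blocks. As $\Gamma$ is clean,
\[
W(\Gamma)\geq(\delta-\rho)|\Gamma|\geq\tfrac12\delta|\Gamma| .
\]
Set $\Gamma_0=\Gamma$ and $\Gamma_{k+1}=\Gamma_k^+$. The sequence
$W(\Gamma_k)$ is eventually constant, so there is a least $k$ with
$W(\partial\Gamma_k)\leq\kappa W(\Gamma_k)$. Let $A=\Gamma_k$. Each earlier
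step multiplied $W$ by at least $1+\kappa$, while
$|A^+|\leq(2k+3)^d|\Gamma|$. Hence
\[
W(A)\geq(1+\kappa)^kW(\Gamma)\geq c_1\delta|A^+| .
\]
Both $A$ and $A^+$ are contours at $Q$. In particular
$D(A^+)\leq\rho|A^+|$, and so
\[
F_A\geq\tfrac1{32}W(A)-2C_1\rho|A^+|
\geq\Big[4C_1\Big(\rho+\frac{L^2}\beta\Big)-2C_1\rho\Big]|A^+|
\geq\frac{2C_1L^2}{\beta}|A^+| .
\]
Thus on $\mathcal B$ some contour $A$ at $Q$ has
$\beta L^{d-2}F_A\geq2C_1L^d|A^+|$. For a fixed $A$, Lemma \ref{L:Peierls}
and Markov's inequality bound the probability of this by $e^{-L^d|A|}$.
Summing over $A$,
\[
\mu_\Lambda(\mathcal B)\leq\sum_{n\geq1}C_0^ne^{-L^dn}\leq\rho .
\]
Off $\mathcal B$, Lemma \ref{L:Well}(1) gives
$L^{-d}\sum_{x\in Q}|\sigma_x-e_1|^2\ls\delta$. This proves \eqref{E:Goal}.
\end{proof}

\section{Surgery and the Proof of the Peierls Estimate}\label{S:Surgery}

Fix $A$. Let $U_0\subset\Z^d$ be the union of the blocks of $A$, and $U$ the
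union of the blocks of $A^+$. For a constant $\eta\in(0,1)$ to be chosen, set
\[
\chi_x=\min\big\{1,\ \eta+L^{-1}\dist_\infty(x,U_0)\big\}.
\]
Then $\chi=\eta$ on $U_0$, $|\nabla_e\chi|\leq1/L$ on every edge, and
$\chi_x=1$ whenever $x$ has a neighbor outside $U$.

The \emph{fold} of a spin is
$\bar\sigma_x=(|v_x|,u_x)=(\cos\theta_x,\sin\theta_x)$, where
$\theta_x=\arcsin u_x\in[-\frac\pi2,\frac\pi2]$. For $x\in U$ define
\[
(T\sigma)_x=(\cos\theta'_x,\sin\theta'_x),\qquad
\theta'_x=h_x+\chi_x(\theta_x-h_x).
\]
Outside $\Lambda$ we have $\theta=h=0$, so $T$ preserves the boundary
condition. We compare $\sigma$ with $T\sigma$ through the energy inside $U$,
\[
H(\sigma)=\frac12\sum_{e\subset U}|\nabla_e\sigma|^2
-\epsilon\sum_{x\in U}\alpha_xu_x .
\]

\begin{lemma}[Energy]\label{L:Energy}
There are constants $\eta\in(0,1)$ and $C_2$ such that, for all $A$ and all
$\sigma$,
\[
L^{2-d}\big[H(\sigma)-H(T\sigma)\big]\geq
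\tfrac1{16}W(A)-C_2\big[W(\partial A)+D(A^+)+\rho|A^+|\big].
\]
\end{lemma}

\begin{lemma}[Entropy]\label{L:Entropy}
For every $\eta\in(0,1)$,
$\ \big\langle e^{\beta[H(\sigma)-H(T\sigma)]}\big\rangle_\Lambda
\leq(2/\eta)^{L^d|A^+|}$.
\end{lemma}

Together these give Lemma \ref{L:Peierls}, with
$C_1=\max\{1,C_2,\log(2/\eta)\}$. We prove the second lemma now and the first
in the next section.

\begin{proof}[Proof of Lemma \ref{L:Entropy}]
Let $V=U\cap\Lambda$. The spins in $V$ have joint density proportional to
$e^{-\beta H}Z$, where
\[
Z(\sigma_V)=\int e^{-\beta[\HH_\Lambda(\sigma)-H(\sigma)]}
\prod_{x\in\Lambda\setminus U}d\nu(\sigma_x).
\]
Since $\frac12|\sigma_x-\sigma_y|^2=1-u_xu_y-v_xv_y$, the integrand equals
\[
G(u)\exp\Big(\beta\sum v_xv_y\Big).
\]
Here $G>0$ depends only on the components $u$, and the sum runs over the
edges which meet $\Lambda$ and are not contained in $U$. Expand the
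exponential into monomials in the variables $v_x$, $x\in\Lambda$. The
coefficients are nonnegative, because $v=1$ outside $\Lambda$. Both $\nu$ and
$G$ are invariant under each reflection $v_x\mapsto-v_x$. So a monomial
integrates to zero unless it is even in every $v_x$ with
$x\in\Lambda\setminus U$. It follows that $Z$ is an absolutely convergent
power series in $(v_x)_{x\in V}$, whose coefficients are nonnegative
functions of $(u_x)_{x\in V}$. Hence $Z(\sigma_V)\leq Z(\bar\sigma_V)$.

Moreover, $Z$ depends only on the spins which have a neighbor outside $U$.
At these sites $\chi=1$, so $T\sigma=\bar\sigma$ there. Therefore
$Z(\sigma_V)\leq Z(T\sigma_V)$, and
\[
\big\langle e^{\beta[H(\sigma)-H(T\sigma)]}\big\rangle_\Lambda
=\frac{\int e^{-\beta H(T\sigma_V)}Z(\sigma_V)\,d\nu^V}
{\int e^{-\beta H}Z\,d\nu^V}
\leq\frac{\int(e^{-\beta H}Z)\circ T\,d\nu^V}{\int e^{-\beta H}Z\,d\nu^V}.
\]
The map $T$ acts on each spin separately. It is a two-to-one fold followed by
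an affine map of $[-\frac\pi2,\frac\pi2]$ into itself with slope
$\chi_x\geq\eta$. The image of $\nu^V$ under $T$ thus has density at most
$(2/\eta)^{|V|}$ with respect to $\nu^V$. Since $|V|\leq L^d|A^+|$, the lemma
follows.
\end{proof}

\section{Energetic Estimates}\label{S:Energy}

Both remaining deterministic lemmas rest on one inequality. Let
$e=\langle xy\rangle$ be an edge with either orientation, and write
$j=\nabla_eh$, so that $|j|\leq2t\leq\frac12$. Then
\begin{equation}\label{E:Key}
2|j|\,|u_x|\leq3|\nabla_ew|+j^2 .
\end{equation}
Indeed, let $p=\sigma_x+je_2$. As $p+\nabla_ew=\sigma_y$ is a unit vector, we
have $\big||p|-1\big|\leq|\nabla_ew|$. Also $|p|+1\leq3$ and
$|p|^2-1=2ju_x+j^2$. This gives \eqref{E:Key}.

\begin{proof}[Proof of Lemma \ref{L:Well}]
(1) The left side vanishes if $Q$ lies outside $\Lambda$. It is at most
$4\leq4D_Q$ if $Q$ is not regular. So let $Q\subset\Lambda$ be regular, and
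let $S=\{x\in Q:|\alpha_x|\geq1\}$. In $Q$ we have $h=g$, so for $x\in S$
\[
|\Delta_Qh_x|=|\epsilon\alpha_x-mh_x|\geq\epsilon-mt\geq\frac1{2L}.
\]
Thus some edge $e$ at $x$ has $|\nabla_eh|\geq1/(4dL)$, and \eqref{E:Key}
gives $|u_x|\leq6dL|\nabla_ew|+t$. Next let $a\in\R^2$ be the mean of $w$ on
$Q$, and recall that $|\sigma-w|\leq t$. Summing the last bound over $S$ and
applying (F1) to $w$, we obtain
\begin{equation}\label{E:Two}
L^{-d}\sum_{x\in S}u_x^2+L^{-d}\sum_{x\in Q}|\sigma_x-a|^2\ls W_Q+t^2 .
\end{equation}
Since $|S|\geq L^d/4$, some $x\in S$ has
$u_x^2+|\sigma_x-a|^2\ls W_Q+t^2$. For a suitable sign $s$ we have
$|\sigma_x-se_1|^2=2(1-|v_x|)\leq2u_x^2$. Hence $|a-se_1|^2\ls W_Q+t^2$.
Together with \eqref{E:Two} and $t^2\leq\rho$, this proves (1) for the sign
$s$, and so also for the minimizing sign $s_Q$.

(2) The first component of $w$ is $v$. By (F1) in the box $Q\cup Q'$, there
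is $b\in\R$ with $L^{-d}\sum_{x\in Q\cup Q'}(v_x-b)^2\ls W_Q+W_{Q'}$.
Combining this with (1),
\[
(s_Q-b)^2+(s_{Q'}-b)^2\ls\delta_0+\rho .
\]
If the signs differ, the left side is at least $2$. This is impossible when
$\delta_0$ and $\epsilon$ are small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Energy}]
Let $w'=T\sigma-he_2$. The implicit constants in this proof do not depend on
$\eta$.

\smallskip\noindent\emph{Step 1: Completing the square.}
Orient the edges. Let $J_e=\nabla_eg$ if $e$ lies within a block and $J_e=0$
otherwise, and put $r_e=J_e-\nabla_eh$. By \eqref{E:g} and summation by parts
in each block,
\[
\epsilon\sum_{x\in U}\alpha_xu_x
=\sum_{e\subset U}J_e\nabla_eu+m\sum_{x\in U}g_xu_x .
\]
Therefore
\[
H(\sigma)=\frac12\sum_{e\subset U}|\nabla_ew-r_ee_2|^2
-m\sum_{x\in U}g_xu_x-\frac12\sum_{e\subset U}J_e^2 .
\]
Apply this to $\sigma$ and to $T\sigma$, and use
$\frac14|a|^2-\frac12|b|^2\leq\frac12|a-b|^2\leq|a|^2+|b|^2$. We get
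\[
H(\sigma)-H(T\sigma)\geq\frac14\sum_{e\subset U}|\nabla_ew|^2
-\sum_{e\subset U}|\nabla_ew'|^2
-\Big[\frac32\sum_{e\subset U}r_e^2+2m\sum_{x\in U}|g_x|\Big].
\]
Within a block $r_e=\nabla_e(g-h)$. On the at most $dL^{d-1}|A^+|$ edges of
$U$ between blocks, $|r_e|\leq2t$. Also
$m|g|\leq mt+m|g-h|\leq2mt+(g-h)^2$. By \eqref{E:Par}, the bracket times
$L^{2-d}$ is thus
\[
\ls D(A^+)+(Lt^2+L^2mt)|A^+|\ls D(A^+)+\rho|A^+| .
\]
Every edge which appears in $W(A)$ lies in $U$ and appears at most twice.
Hence
\begin{equation}\label{E:Step1}
L^{2-d}\big[H(\sigma)-H(T\sigma)\big]\geq\tfrac18W(A)
-L^{2-d}\sum_{e\subset U}|\nabla_ew'|^2-C\big[D(A^+)+\rho|A^+|\big].
\end{equation}

\smallskip\noindent\emph{Step 2: One edge.}
We claim that for $e=\langle xy\rangle\subset U$, with either orientation,
\begin{equation}\label{E:Edge}
|\nabla_ew'|\ls\chi_x|\nabla_ew|+|\nabla_e\chi|\,|u_y|+t^2 .
\end{equation}
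Identify $\R^2$ with $\mathbb C$, drop the subscript $e$, and write
$j=\nabla h$. For any real function $\vartheta$,
\[
\nabla(e^{i\vartheta}-ih)
=e^{i(\vartheta_x+j)}\big(e^{i\nabla(\vartheta-h)}-1\big)
+ij\big(e^{i\vartheta_x}-1\big)+e^{i\vartheta_x}\big(e^{ij}-1-ij\big),
\]
and consequently
\begin{equation}\label{E:Trig}
\Big|\,|\nabla(e^{i\vartheta}-ih)|-|e^{i\nabla(\vartheta-h)}-1|\,\Big|
\leq|j|\,|\vartheta_x|+2t^2 .
\end{equation}

First take $\vartheta=\theta$, and let $\phi=\theta-h$. Folding does not
increase $|\nabla v|$, so $|\nabla(e^{i\theta}-ih)|\leq|\nabla w|$. Since
$|\nabla\phi|\leq\pi+2t\leq3\pi/2$, we have
$|\nabla\phi|\ls|e^{i\nabla\phi}-1|$. Since $|\theta|\leq\frac\pi2|u|$,
inequality \eqref{E:Key} gives $|j||\theta_x|\ls|\nabla w|+t^2$. So
\eqref{E:Trig} yields
\begin{equation}\label{E:Old}
|\nabla\phi|+|j|\,|\theta_x|\ls|\nabla w|+t^2 .
\end{equation}

Now take $\vartheta=\theta'$. Here $\theta'-h=\chi\phi$ and
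$|\theta'_x|\leq\chi_x|\theta_x|+t$. So \eqref{E:Trig} yields
\[
|\nabla w'|\leq|\nabla(\chi\phi)|+|j|\,|\theta'_x|+2t^2
\leq\chi_x\big(|\nabla\phi|+|j|\,|\theta_x|\big)
+|\nabla\chi|\,|\phi_y|+4t^2 .
\]
The claim follows from \eqref{E:Old}, $|\phi_y|\leq\frac\pi2|u_y|+t$ and
$|\nabla\chi|\leq1/L\leq t$.

\smallskip\noindent\emph{Step 3: Summation.}
On edges within $U_0$ we have $\chi_x=\eta$ and $\nabla\chi=0$. Every other
edge of $U$ has an end in a block of $\partial A$, and we take this end as
$y$. Squaring \eqref{E:Edge} and summing,
\[
L^{2-d}\sum_{e\subset U}|\nabla_ew'|^2\ls\eta^2W(A)+W(\partial A)
+\sum_{Q\in\partial A}L^{-d}\sum_{y\in Q}u_y^2+L^2t^4|A^+| .
\]
We have $L^2t^4\leq\rho$ and $|u_y|\leq|\sigma_y-s_Qe_1|$. By Lemma
\ref{L:Well}(1), the right side is therefore
\[
\ls\eta^2W(A)+W(\partial A)+D(A^+)+\rho|A^+| .
\]
Insert this in \eqref{E:Step1}, and choose $\eta$ so that the multiple of
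$W(A)$ which is lost is at most $\frac1{16}$.
\end{proof}

\section{Estimates on the Randomness}\label{S:Random}

We return to the original fields $\alpha,g,h$ on all of $\Z^d$. Let
$\lambda=\epsilon^{-1/30}$.

\begin{lemma}\label{L:Exp}
Every block satisfies $\E\,e^{\lambda D_Q}\leq2$.
\end{lemma}

\begin{proof}
Each $g_x$ is a centered Gaussian variable. Expand in the eigenfunctions of
$\Delta_Q$, use (F1), and keep only three coordinates of the wave vector in
the denominator. Since $mL^2\geq1$, this gives
\begin{align*}
\E g_x^2&\ls\epsilon^2L^{-d}\sum_{k\in\{0,\dots,L-1\}^d}
\Big(m+\frac{|k|^2}{L^2}\Big)^{-2}\\
&\leq\epsilon^2L\sum_{k\in\Z^3}\big(mL^2+|k|^2\big)^{-2}
\ls\epsilon^2m^{-1/2}=\epsilon^{1/20}t^2 .
\end{align*}
Also $\bP(|\alpha_x|\geq1)>0.3$. A union bound and Hoeffding's inequality
show that, for some constant $c>0$,
\[
\bP(Q\text{ is not regular})\leq2L^de^{-c\epsilon^{-1/20}}+e^{-cL^d}
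\leq e^{-4\lambda}.
\]
As $D_Q=0$ on regular blocks, we get $\bP(D_Q>s)\leq e^{-2\lambda s}$ for
$0\leq s\leq2$.

For $s>2$, consider $X=\big(\sum_{x\in Q}(g_x-h_x)^2\big)^{1/2}$. This is the
Euclidean distance from $g$ to the cube $[-t,t]^Q$, so it is an
$(\epsilon/m)$-Lipschitz function of $\alpha$. It vanishes when $Q$ is
regular, so its median is $0$. By (F3) and
$L^{d-2}m^2\epsilon^{-2}\geq\epsilon^{-1/5}$,
\[
\bP(D_Q>s)\leq\bP\big(X^2>L^{d-2}s/2\big)\leq e^{-s\epsilon^{-1/5}/4}
\leq e^{-2\lambda s}.
\]
Thus $\E\,e^{\lambda D_Q}\leq
1+\int_0^\infty\lambda e^{\lambda s}e^{-2\lambda s}\,ds=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Sparse}]
Let $I_{Q,n}$ be the indicator of the event that there is a dirty contour at
$Q$ with $n$ blocks. By Lemma \ref{L:Exp}, independence and Markov's
inequality, a given contour with $n$ blocks is dirty with probability at most
$2^ne^{-\lambda\rho n}$. Hence
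\[
\E I_{Q,n}\leq p^n,\qquad p:=2C_0e^{-\lambda\rho}.
\]
Since $\lambda\rho=\epsilon^{-17/600}$, we have
$6p\leq\exp(-\epsilon^{-1/40})$, and in particular $p\leq\frac12$.

Let $\Lambda$ be a union of at most $k$ blocks, and put
$Y_\Lambda=\sum_{n\geq1}\sum_{Q\subset\Lambda}I_{Q,n}$. Then
$|\D_\omega\cap\Lambda|\leq L^dY_\Lambda$ and $\E Y_\Lambda\leq2pk$. The
variable $I_{Q,n}$ depends only on the blocks within distance $2n$ of $Q$.
So $I_{Q,n}$ and $I_{Q',n}$ are independent when $\dist(Q,Q')>4n$, and by
Minkowski's inequality
\[
\sqrt{\Var Y_\Lambda}\leq\sum_{n\geq1}\sqrt{k(8n+1)^dp^n}\ls\sqrt k .
\]
Chebyshev's inequality gives $\bP(Y_\Lambda>3pk)\ls p^{-2}k^{-1}$.

For large $\ell$, let $\Lambda^{(\ell)}$ be the largest member of the
sequence $(\Lambda_N)$ with at most $2^\ell$ blocks. By the Borel--Cantelli
lemma, almost surely $Y_{\Lambda^{(\ell)}}\leq3p2^\ell$ for all large $\ell$.
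If the number of blocks of $\Lambda_N$ lies in $(2^{\ell-1},2^\ell]$, then
$\Lambda_N\subset\Lambda^{(\ell)}$. For all large $N$ we conclude that
\[
|\D_\omega\cap\Lambda_N|\leq3p2^\ell L^d\leq6p|\Lambda_N|
\leq\exp(-\epsilon^{-1/40})|\Lambda_N| .\qedhere
\]
\end{proof}

\end{document}
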